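\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\twr}{\mathrm{twr}}
\newcommand{\dd}{\delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title{The Erd\H os--Hajnal hypergraph Ramsey problem\\ with one extra color}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix $3\le t\le k$. Color the $k$-subsets of an $N$-set red, green and blue so that there is no blue clique of size $n$ and no $k+1$ vertices span $t$ red edges or $t$ green edges. We prove that the largest $N$ for which this is possible is a tower of height $t-1$ with $\Theta(n^{k-t+1}\log n)$ on top. Thus the 1972 conjecture of Erd\H os and Hajnal holds in every case, and in sharp form, once one extra color is allowed. With two colors, we obtain the same sharp estimate for $t=k-1$ and $t=k$ after enlarging the forbidden hypergraph by one and two vertices, respectively. We do not settle the original conjecture for $t=k$.
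\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph $F$, let $r(F,n)$ be the least $N$ such that every red/blue coloring of the $k$-subsets of $[N]$ has a red copy of $F$ or a blue clique on $n$ vertices. When $F$ is the clique on $s$ vertices we write $r_k(s,n)$. These numbers are measured by the tower function, given by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Upper bounds come from an argument of Erd\H os and Rado \cite{ER}, and lower bounds from the stepping-up construction of Erd\H os and Hajnal (see \cite{GRS}). For the diagonal problem these two methods give towers of different heights with two colors, but of the same height with four.

For fixed $s>k\ge4$, the number $r_k(s,n)$ is a tower of height $k-1$ with a power of $n$ on top. Mubayi and Suk \cite{MScon} proved this for $s\ge k+2$, and the case $s=k+1$ was recently settled by Du, Hu, Liu and Wang \cite{DHLW}.

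A finer question was raised by Erd\H os and Hajnal \cite{EH72}. Let $r_k(k+1,t;n)=r(F,n)$, where $F$ is the $k$-uniform hypergraph with $k+1$ vertices and $t$ edges. They conjectured that $r_k(k+1,t;n)=\twr_{t-1}(n^{\Theta(1)})$ for $2\le t\le k$, and they proved the upper bound and the cases $t\le3$. The conjecture was confirmed for $t\le k-2$ by Mubayi and Suk \cite{MSEH}, and for $t=k-1$ by Mubayi, Suk and Zhu \cite{MSZ}. Bai, Hu, Liu and Wang \cite{BHLW}, extending a theorem of Fox and He \cite{FH} for $k=3$, then proved the sharp estimate
\begin{equation}\label{eq:sharp}
r_k(k+1,t;n)=\twr_{t-1}\bigl(\Theta(n^{k-t+1}\log n)\bigr)
\qquad\text{if $t=3\le k$ or $4\le t\le k-2$.}
\end{equation}
This leaves two values of $t$. For $t=k-1\ge 4$, the lower bound in \cite{MSZ} has $n^{1/4}$ on top, while the upper bound has $n^2\log n$. For $t=k\ge4$ even the height is unknown: Fan, Hu, Lin and Lu \cite{FHLL} proved the lower bound $\twr_{k-2}(n^{\Omega(\log\log n)})$.

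We show that, as in the diagonal problem, these gaps close when more colors are available. Here one extra color is enough.

\begin{definition}
Let $r^*_k(k+1,t;n)$ be the least $N$ such that every red/green/blue coloring of the $k$-subsets of $[N]$ has $k+1$ vertices spanning at least $t$ red edges, or $k+1$ vertices spanning at least $t$ green edges, or a blue clique on $n$ vertices.
\end{definition}

\begin{theorem}\label{main1}
For all fixed $3\le t\le k$, we have
\[r^*_k(k+1,t;n)=\twr_{t-1}\bigl(\Theta(n^{k-t+1}\log n)\bigr).\]
\end{theorem}

The extra color can be traded for one or two extra vertices. The \emph{daisy} $D^k_j(s)$ is the hypergraph on $s$ vertices whose edges are all the $k$-sets containing a fixed $j$-set, called the \emph{kernel}. Any $t$ edges on $k+1$ vertices form a copy of $D^k_{k-t+1}(k+1)$. So the cases $t=k$ and $t=k-1$ concern the smallest daisies with kernels of size one and two.

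\begin{theorem}\label{main2}
For fixed $k\ge4$ and $s$, we have
\begin{align*}
r(D^k_1(s),n)&=\twr_{k-1}\bigl(\Theta(n\log n)\bigr)&&\text{if } s\ge k+3,\\
r(D^k_2(s),n)&=\twr_{k-2}\bigl(\Theta(n^2\log n)\bigr)&&\text{if } s\ge k+2.
\end{align*}
\end{theorem}

The first estimate extends the bound of Fox and He \cite{FH} for 3-uniform stars to all uniformities. Both theorems concern relaxations of the Erd\H os--Hajnal problem, and neither determines the height of $r_k(k+1,k;n)$.

The lower bounds are obtained by stepping up from the case $t=3$ of \eqref{eq:sharp}. To preserve the top of the tower, each step may enlarge the blue cliques by only a constant factor. From uniformity six onwards we use the zigzag rule of Mubayi and Suk \cite{MSEH,MScon}. The main work is in uniformity five, where we need different rules for the two kernel sizes.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

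Throughout, $n$ is large in terms of $k$ and $s$, and constants may depend on $k$ and $s$.

\subsection{The upper bounds}

The next lemma gives all the upper bounds; for Theorem \ref{main1}, take $j=k-t+1$ and $s=k+1$. Its proof follows the greedy arguments of \cite{EH72,ER,FH}.

\begin{lemma}\label{lem:upper}
Let $j\ge1$ and $s>k\ge j+2$. There is a constant $C$ such that every red/green/blue coloring of the $k$-subsets of $[N]$, where $N\ge\twr_{k-j}(Cn^j\log n)$, has a blue clique on $n$ vertices, or a red or green $D^k_j(s)$ whose kernel consists of its $j$ smallest vertices.
\end{lemma}

\begin{proof}
First let $k=j+2$, and suppose there is no such daisy. We maintain sets $A$ and $B$, with $A$ entirely preceding $B$, such that every $k$-subset of $A\cup B$ with at most one vertex in $B$ is blue. Initially $A=\varnothing$ and $B=[N]$. For a $j$-set $J\subseteq A$ and $c\in\{\text{red},\text{green}\}$, let $G_{J,c}$ be the graph on $B$ in which $b,b'$ are adjacent if $J\cup\{b,b'\}$ has color $c$. Its clique number is less than $s$.

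While $|A|<n$, let $v=\min B$. If at least half of the vertices of $B-v$ are adjacent to $v$ in none of these graphs, we add $v$ to $A$ and replace $B$ by the set of those vertices. Otherwise $v$ has at least $(|B|-1)/(4n^j)$ neighbors in some $G_{J,c}$, and we replace $B$ by this neighborhood. Both steps preserve the required property. A step of the second kind lowers the clique number of $G_{J,c}$, so it occurs at most $2sn^j$ times. As long as $|B|\ge2$, each step divides $|B|$ by at most $8n^j$. Hence $A$ reaches size $n$ if $N\ge(8n^j)^{n+2sn^j+1}=2^{O(n^j\log n)}$.

Now let $k>j+2$, and let $M$ be the bound for $k-1$ and $s-1$. If $N\ge2^{M^k}$, there are vertices $w_1<\dots<w_{M+1}$ such that the color of any $k$ of them depends only on the first $k-1$. Indeed, let $w_i$ be the least remaining vertex, classify the other remaining vertices $w$ by the colors of the sets $I\cup\{w_i,w\}$ with $I\in\binom{\{w_1,\dots,w_{i-1}\}}{k-2}$, and keep the largest class. In total this loses a factor $2^{O(M^{k-1})}$.

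Apply induction to the resulting coloring of the $(k-1)$-subsets of $\{w_1,\dots,w_M\}$. A blue clique there is blue in the original coloring. A red or green $D^{k-1}_j(s-1)$ whose kernel comes first gives, together with $w_{M+1}$, the required $D^k_j(s)$. Finally, $M$ is a tower of height at least two, so the exponent $k$ in $M^k$ is absorbed by increasing $C$.
\end{proof}

\subsection{Stepping up}

Let $V=\{0,1,\dots,2^M-1\}$. For distinct $u,v\in V$, let $\dd(u,v)\in\{0,\dots,M-1\}$ be the position of the most significant binary digit in which they differ. For $X=\{v_1<\dots<v_m\}\subseteq V$, put $\dd_i=\dd(v_i,v_{i+1})$. We call $X$ \emph{increasing}, \emph{decreasing} or \emph{monotone} if the sequence $\dd_1,\dots,\dd_{m-1}$ is. A \emph{cluster} of $X$ is a nonempty intersection of $X$ with a dyadic interval $[a2^i,(a+1)2^i)$. The following facts are standard and follow directly from the definitions.

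\medskip
\noindent\textbf{Property I}: We have $\dd_i\ne\dd_{i+1}$, and $\dd(v_a,v_b)=\max_{a\le i<b}\dd_i$ for $a<b$. Thus every triple is increasing or decreasing, and $X$ is increasing (decreasing) if and only if all its triples are.

\smallskip
\noindent\textbf{Property II}: Any two clusters of $X$ are nested or disjoint. If $C$ is a cluster of $X$ and $Y\subseteq X$ meets $C$, then $C\cap Y$ is a cluster of $Y$.

\smallskip
\noindent\textbf{Property III}: A cluster $C$ with $|C|\ge2$ is the union of two clusters $L<R$, cut out by the two halves of the smallest dyadic interval containing $C$. A triple with two vertices in $L$ and one in $R$ is increasing, and a triple with one vertex in $L$ and two in $R$ is decreasing.
\medskip

In Property III we say that $C$ \emph{splits} as $L|R$, and that it has \emph{type} $(|L|,|R|)$. A monotone set always has a part of size one. A quadruple of type $(2,2)$ is \emph{balanced}; equivalently, $\dd_1<\dd_2>\dd_3$. Each vertex of a balanced quadruple lies in both an increasing and a decreasing triple of it.

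A \emph{cherry} is a cluster of size two, and a \emph{fork} is a cluster both of whose parts have size at least two. The clusters of $X$ form a binary tree. So if $|X|\ge2$, there are $|X|-1$ clusters of size at least two, and there is exactly one more cherry than there are forks. The smallest cluster containing a balanced quadruple, or containing two disjoint forks, is a fork. In particular, if $X$ has a fork, then one fork contains all forks and all balanced quadruples of $X$.

All our colorings have the following form. Let $\phi$ be a coloring of the $(k-1)$-subsets of $\{0,\dots,M-1\}$ with no blue clique on $n$ vertices. We define a coloring $\chi$ of the $k$-subsets of $V$. A monotone $k$-set receives the color $\phi(\{\dd_1,\dots,\dd_{k-1}\})$. Certain non-monotone $k$-sets, to be specified, are colored red or green. All other $k$-sets are blue.

\begin{lemma}\label{lem:blue}
A blue clique $X$ of $\chi$ with $c\ge1$ cherries has at most $2cn$ vertices.
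\end{lemma}

\begin{proof}
No $n+1$ vertices of $X$ form a monotone set. Otherwise, by Property I, any $k-1$ of the $n$ values $\dd_i$ of that set would come from a monotone $k$-subset of $X$, and $\phi$ would have a blue clique of size $n$.

Fix a cherry and a vertex $w$ in it. Let $C_1\supset\dots\supset C_m\supset C_{m+1}=\{w\}$ be the clusters containing $w$, and choose $w_i\in C_i\setminus C_{i+1}$. The $w_i$ that are less than $w$ form a decreasing set with $w$, and the others form an increasing set with $w$. Hence $m\le2n-2$. Every cluster of size at least two contains a cherry, so $|X|-1\le c(2n-2)$.
\end{proof}

Call two edges of a daisy \emph{adjacent} if they share $k-1$ vertices. Any two edges are joined by a sequence of adjacent edges.

\begin{lemma}\label{lem:mono}
Let $s>k\ge j+3$ and $j\ge1$. If $\chi$ has a monochromatic $D^k_j(s)$ all of whose edges are monotone, then $\phi$ has a $D^{k-1}_j(s-1)$ of the same color.
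\end{lemma}

\begin{proof}
Let the daisy have vertex set $X=\{v_1<\dots<v_s\}$ and kernel $K$. Adjacent edges share a triple, so the edges are all increasing or all decreasing. Every triple of $X$ lies in an edge, so $X$ is monotone. Suppose it is decreasing; the other case is symmetric. Choose a $j$-set $I\subseteq[s-1]$ with $K\subseteq\{v_i:i\in I\}\cup\{v_s\}$. For each $(k-1)$-set $J$ with $I\subseteq J\subseteq[s-1]$, the set $\{v_i:i\in J\}\cup\{v_s\}$ is an edge of the daisy, and its color is $\phi(\{\dd_i:i\in J\})$. Thus $\dd_1,\dots,\dd_{s-1}$ span the required daisy.
\end{proof}

We write \emph{daisy of $\chi$} for a daisy that is entirely red or entirely green, and likewise for $\phi$. The map $v\mapsto2^M-1-v$ reverses the order of $V$ and preserves $\dd$. This is the symmetry used below.

\subsection{Uniformity four}

As in the classical construction, we color the balanced quadruples.

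\begin{lemma}\label{lem:four}
Let $k=4$, and let $\phi$ be a red/blue coloring with no red $D^3_1(4)$.
\begin{enumerate}
\item If the balanced quadruples are colored green, then $\chi$ has no daisy $D^4_1(5)$.
\item If they are colored red, then $\chi$ has no daisy $D^4_1(7)$.
\end{enumerate}
In both cases, blue cliques of $\chi$ have at most $2n$ vertices.
\end{lemma}

\begin{proof}
Two cherries form a balanced quadruple, so a blue clique has only one cherry and Lemma~\ref{lem:blue} applies.

In part 1, a red daisy is excluded by Lemma \ref{lem:mono}. A 5-set of type $(1,4)$ or $(4,1)$ contains at most one balanced quadruple, and a 5-set of type $(2,3)$ or $(3,2)$ contains three. So no 5-set spans four green edges.

For part 2, suppose $X$ spans a red $D^4_1(7)$ with kernel $\{v\}$. Let $X$ split as $L|R$, and assume by symmetry that $v\in L$. By Lemma \ref{lem:mono}, it is enough to find five vertices, including $v$, on which all four edges through $v$ are monotone.

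If $|R|\ge4$, take $v$ and four vertices of $R$. The four edges are red and have type $(1,3)$, so they are monotone. Otherwise $|L|\ge4$. Take a 4-set $W\subseteq L$ containing $v$, and a vertex $r\in R$. The three edges of $W\cup\{r\}$ through $v$ and $r$ are red and have type $(3,1)$, so they are increasing. Hence $v$ lies in no decreasing triple of $W$, and $W$ is not balanced. As $W$ is red, it is monotone too.
\end{proof}

\subsection{Uniformity five}

We begin with kernels of size one. Let $\cY_1$ be the family of 5-sets of type $(3,2)$ whose left part is decreasing. Let $\cY_2$ be its mirror image, the family of 5-sets of type $(2,3)$ whose right part is increasing. The family $\cY_1$ appears in the concluding remarks of \cite{MSZ}, where it gives a quadratic loss in the size of blue cliques. Using both families makes the loss linear.

\begin{lemma}\label{lem:five1}
Let $k=5$ and $s\ge6$, and suppose $\phi$ has no daisy $D^4_1(s-1)$. Color $\cY_1$ red. Color $\cY_2$ green if $s=6$, and red if $s\ge7$. Then $\chi$ has no daisy $D^5_1(s)$, and its blue cliques have at most $4n$ vertices.
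\end{lemma}

\begin{proof}
Suppose a fork of a blue clique splits as $L|R$. Then $L$ has no decreasing triple and $R$ has no increasing triple, so neither contains a fork. The clique therefore has at most one fork and at most two cherries, and Lemma \ref{lem:blue} applies.

Suppose $X$ spans a daisy $D^5_1(s)$ with kernel $\{v\}$. By Lemma \ref{lem:mono}, some edge belongs to $\cY_1\cup\cY_2$. Deleting any vertex from a member of $\cY_1\cup\cY_2$ leaves both an increasing and a decreasing triple. So no edge adjacent to such a member is monotone, and all edges belong to $\cY_1\cup\cY_2$.

Let $X$ split as $L|R$. If one part has at least four vertices, then some 5-set containing $v$ has type $(4,1)$ or $(1,4)$, which is impossible. Hence $|L|=|R|=3$ and $s=6$. Deleting a vertex of $R-v$ now gives an edge in $\cY_1$, and deleting a vertex of $L-v$ gives an edge in $\cY_2$. These have different colors, a contradiction.
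\end{proof}

For kernels of size two we use a different rule. Let $\cA$ be the family of 5-sets that have a balanced quadruple as a cluster. A member of $\cA$ has type $(1,4)$ or $(4,1)$ and has no cluster of size three.

\begin{lemma}\label{lem:five2}
Let $k=5$, and let $\phi$ be a red/blue coloring with no red $D^4_2(5)$.
\begin{enumerate}
\item If $\cA$ is colored green, then $\chi$ has no daisy $D^5_2(6)$.
\item If $\cA$ is colored red, then $\chi$ has no daisy $D^5_2(7)$.
\end{enumerate}
In both cases, blue cliques of $\chi$ have at most $4n$ vertices.
\end{lemma}

\begin{proof}
A balanced quadruple inside a fork, together with a vertex outside that fork, is a member of $\cA$. So a blue clique has no fork other than possibly itself. It has at most two cherries, and Lemma \ref{lem:blue} applies.

In part 1, a red daisy is excluded by Lemma \ref{lem:mono}. We count the members of $\cA$ in a 6-set. If its parts have sizes 3 and 3 there are none, and if they have sizes 2 and 4 there are at most two. Otherwise the parts are a vertex $u$ and a 5-set $P$. The members containing $u$ correspond to the balanced quadruples of $P$. There are at most three of these, and only one if $P\in\cA$. So no 6-set spans four green edges.

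For part 2, suppose $X$ spans a red $D^5_2(7)$ with kernel $K$. Every edge is monotone or belongs to $\cA$. This has two consequences.
\begin{itemize}
\item[(a)] An edge with a cluster of size three is monotone.
\item[(b)] For each $u\in X\setminus K$, the set $X-u$ contains a balanced quadruple. Otherwise all edges of the daisy $D^5_2(6)$ on $X-u$ are monotone, contrary to Lemma \ref{lem:mono}.
\end{itemize}
By (b), $X$ has a fork. Let the largest fork split as $L|R$, and put $O=X\setminus(L\cup R)$. All balanced quadruples of $X$ lie in $L\cup R$.

\smallskip
\textit{Case 1}: Suppose $|O|\ge2$, $|K\cap L|\le1$ and $|K\cap R|\le1$. Choose a 4-set $Q\supseteq K$ with two vertices in $O$, one in $L$ and one in $R$. Adding a second vertex of $L$ to $Q$ gives an edge which is monotone by (a), and hence increasing. In the same way, adding a second vertex of $R$ gives a decreasing edge. Then $Q$ is both increasing and decreasing, a contradiction.

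\smallskip
\textit{Case 2}: Suppose Case 1 does not hold and $K\subseteq L\cup R$. If $|L\cup R|\ge5$, then some edge inside $L\cup R$ has type $(2,3)$ or $(3,2)$, which is impossible. So $|L|=|R|=2$ and $|O|=3$. As Case 1 does not hold, $K$ equals $L$ or $R$. Deleting a vertex of the other part leaves no balanced quadruple, contrary to (b).

\smallskip
\textit{Case 3}: Suppose Case 1 does not hold and $K$ meets $O$. Then $O=\{o\}$ with $o\in K$. By symmetry we may assume that $o$ precedes $L\cup R$. Every triple containing $o$ is then decreasing. So by (a), it is enough to find an edge with a cluster of size three and an increasing triple.

If $|L|\ge3$, take an edge consisting of $o$, three vertices of $L$ and one vertex of $R$. Otherwise $|R|=4$ and $L=\{\ell,u\}$ with $u\notin K$. By (b), the set $\{\ell\}\cup R$ contains a balanced quadruple, which must be $R$. Choose an increasing triple $T\subseteq R$ containing $K\cap R$, and take the edge $\{o,\ell\}\cup T$.
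\end{proof}

\subsection{Higher uniformities}

A $k$-set is a \emph{zigzag} if $\dd_1<\dd_2>\dd_3<\dd_4>\cdots$. The next lemma adapts the stepping-up lemma of Mubayi and Suk to daisies of any size and to three colors.

\begin{lemma}\label{lem:six}
Let $s>k\ge6$ and $j\in\{1,2\}$, and suppose $\phi$ has no daisy $D^{k-1}_j(s-1)$. Color the zigzags red. Then $\chi$ has no daisy $D^k_j(s)$, and its blue cliques have fewer than $kn$ vertices.
\end{lemma}

\begin{proof}
If a set has at least $k/2$ cherries, then the first $k$ vertices of their union form a zigzag. Lemma \ref{lem:blue} now gives the bound on blue cliques.

Suppose $\chi$ has a daisy $D^k_j(s)$ with kernel $K$. By Lemma \ref{lem:mono}, some edge is a zigzag. In a zigzag $v_1<\dots<v_k$, any two of the pairs $\{v_1,v_2\}$, $\{v_3,v_4\}$, $\{v_5,v_6\}$ form a balanced quadruple. Hence no edge adjacent to a zigzag is monotone, and all edges are zigzags.

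Let $W\supseteq K$ consist of $k+1$ vertices of the daisy, and let $p$ and $q$ be the least and greatest elements of $W\setminus K$. Since $|W\setminus K|\ge5$, some three consecutive vertices of $W$ lie strictly between $p$ and $q$. Their positions in the zigzags $W-p$ and $W-q$ differ by one. So this triple is both increasing and decreasing, a contradiction.
\end{proof}

We can now prove the lower bounds. Since $r^*_k(k+1,t;n)\ge r_k(k+1,t;n)$, the cases $t=3$ and $t\le k-2$ of Theorem \ref{main1} follow from \eqref{eq:sharp}. It remains to treat kernels of size $j\in\{1,2\}$.

By the case $t=3$ of \eqref{eq:sharp}, there is a red/blue coloring of the $(j+2)$-subsets of a set of size at least $2^{cn^j\log n}$ with no red $D^{j+2}_j(j+3)$ and no blue clique on $n$ vertices. We step it up to uniformity $k$, one uniformity at a time, using the following lemmas.
\begin{center}
\begin{tabular}{c|c|ccc|c}
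$j$ & colors & $3\to4$ & $4\to5$ & later steps & excluded daisy\\ \hline
1 & 3 & \ref{lem:four}(1) & \ref{lem:five1}, $s=6$ & \ref{lem:six} & $D^k_1(k+1)$\\
2 & 3 & & \ref{lem:five2}(1) & \ref{lem:six} & $D^k_2(k+1)$\\
1 & 2 & \ref{lem:four}(2) & \ref{lem:five1}, $s=8$ & \ref{lem:six} & $D^k_1(k+3)$\\
2 & 2 & & \ref{lem:five2}(2) & \ref{lem:six} & $D^k_2(k+2)$
\end{tabular}
\end{center}
For $j=2$ and $k=4$ no step is needed. Each step exponentiates the number of vertices and multiplies the bound on blue cliques by at most $k$. After rescaling $n$, we obtain colorings on $\twr_{k-j}(c'n^j\log n)$ vertices with no blue clique of size $n$. The first two rows give the cases $t=k$ and $t=k-1$ of Theorem \ref{main1}. The last two rows never use green, and since $D^k_j(s)\subseteq D^k_j(s+1)$, they give Theorem \ref{main2}. \hfill$\square$

\section{Concluding remarks}

By Theorem \ref{main2}, Lemma \ref{lem:upper} and \eqref{eq:sharp}, the formula
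\[r(D^k_j(s),n)=\twr_{k-j}\bigl(\Theta(n^j\log n)\bigr)\]
holds for all $1\le j\le k-2$ and $s>k$, except possibly when $(j,s)$ is $(1,k+1)$, $(1,k+2)$ or $(2,k+1)$. The first of these is the last case of the Erd\H os--Hajnal conjecture.

Theorem \ref{main1} restricts how that case could fail. Any improvement of the upper bound $r_k(k+1,k;n)\le\twr_{k-1}(O(n\log n))$ beyond the implied constant must use an argument that breaks down when a third color is present, which the Erd\H os--Rado argument does not. In the other direction, the red and green edges of Lemma \ref{lem:four}(1) cannot simply be merged. A 5-set of type $(2,3)$ contains three green edges, and its other two edges may both be red.

\end{document}
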